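\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,portrait]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Kc}{K^{\mathrm{cyc}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Stanley's conjecture on weighted dimer coverings]{Finiteness of counterexamples to Stanley's conjecture on weighted dimer coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05A15, 05B45; Secondary 11G50, 11R18}
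\keywords{dimer coverings, Stanley's conjecture, multiplicative dependence, heights}

\begin{abstract}
Give weight $t>0$ to the dimers of one orientation in a $k\times n$ rectangle, and let $Q_k(x;t)$ be the weighted form of Stanley's denominator. Stanley conjectured that $Q_k(x;1)$ has simple roots, and Guo and Tao showed that this fails when $14$ or $30$ divides $k+1$. We prove that only finitely many weights of degree at most $d$ over $\Q$ admit a counterexample of any width, and that for each weight the counterexamples form finitely many arithmetic progressions. The bounds are effective. In particular, for all but finitely many rational weights the conjecture holds in every width. The restriction on the degree cannot be removed. More generally, for all but finitely many $t$ of degree at most $d$, the numbers $t\cos\theta+\sqrt{1+t^2\cos^2\theta}$ with $\theta\in\pi\Q\cap(0,\pi/2)$ are multiplicatively independent.
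\end{abstract}

\maketitle

\section{Introduction}

Fix a positive integer $k$ and a real number $t>0$. Give a dimer covering of the $k\times n$ rectangle the weight $t^m$, where $m$ is the number of dimers parallel to the side of length $k$. Let $A_{k,n}(t)$ be the total weight of all coverings, and put
\[
F_k(x;t)=\sum_{n\ge0}A_{k,n}(t)x^n .
\]
The case $t=1$ is ordinary counting.

Let $\Theta=\pi\Q\cap(0,\pi/2)$. The \emph{level} of $\theta\in\Theta$ is the denominator of $\theta/\pi$, that is, the order of $\zeta_\theta=\exp(2i\theta)$. The angles whose level divides $k+1$ form the set $\Theta_k=\{j\pi/(k+1):1\le j\le\lfloor k/2\rfloor\}$. Write
\[
y_\theta=\sqrt{1+t^2\cos^2\theta},\qquad c_\theta=t\cos\theta+y_\theta,\qquad \bar c_\theta=t\cos\theta-y_\theta=-c_\theta^{-1}.
\]
The formula of Kasteleyn and Temperley--Fisher \cite{Kas61,TF61} says that $A_{k,n}(t)=0$ for odd $kn$, and that for even $kn$
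\begin{equation}\label{eq:Kas}
A_{k,n}(t)=\prod_{\theta\in\Theta_k}\frac{c_\theta^{\,n+1}-\bar c_\theta^{\,n+1}}{c_\theta-\bar c_\theta}.
\end{equation}
For $S\subseteq\Theta_k$ let $a_S=\prod_{\theta\in S}c_\theta\prod_{\theta\in\Theta_k\setminus S}\bar c_\theta$. As in Stanley's treatment of the case $t=1$ \cite{Sta85}, a denominator of $F_k(x;t)$ is
\[
Q_k(x;t)=\begin{cases}\prod_{S\subseteq\Theta_k}(1-a_Sx),&k\text{ even},\\[3pt]
\prod_{S\subseteq\Theta_k}(1-a_S^2x^2),&k\text{ odd}.\end{cases}
\]
It has degree $2^{\lfloor(k+1)/2\rfloor}$.

\begin{conjecture}[Stanley \cite{Sta85}]\label{conj:Stanley}
All roots of $Q_k(x;1)$ are simple.
\end{conjecture}

\begin{remark}
By \eqref{eq:Kas}, $A_{k,n}(t)=\prod_{\theta\in\Theta_k}(2y_\theta)^{-1}\sum_S|a_S|\,a_S^n$ when $kn$ is even. The coefficients are positive, so no pole cancels. Hence the least order $\rho_k(t)$ of a linear recurrence with constant coefficients for $(A_{k,n}(t))_{n\ge0}$ is the number of distinct roots of $Q_k(x;t)$.
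\end{remark}

Guo and Tao \cite[Theorem 4]{GT26} disproved Conjecture~\ref{conj:Stanley}: it fails whenever $14$ or $30$ divides $k+1$. The cause is a pair of identities that hold at $t=1$,
\[
c_{\pi/7}=c_{2\pi/7}\,c_{3\pi/7},\qquad c_{7\pi/30}=c_{\pi/3}\,c_{13\pi/30}.
\]
They conjectured that there are exactly four minimal identities between subset products, and no other progressions of counterexamples \cite[Conjectures 9 and 10]{GT26}.

In this paper we study all weights and all widths at once. We show that for every weight the counterexamples have the shape found by Guo and Tao, namely finitely many progressions $k\equiv-1\pmod m$. We also show that among the weights of bounded degree only finitely many have any counterexample (Theorem~\ref{thm:main}). We do not obtain the explicit list of exceptions, because our constants are too large.

For a fixed finite set of angles, the weights at which the $c_\theta$ are multiplicatively dependent have bounded height, by Bombieri, Masser and Zannier \cite{BMZ99}; see also \cite{OSSZ}. For a fixed weight, the natural tool is the cyclotomic Hilbert irreducibility theorem of Dvornicich and Zannier \cite{DZ07}. The difficulty here is that the angles and the weight vary together. We prove two estimates in opposite directions. The levels in an identity are at most a power of the logarithmic height of $t$, and this height is at most a power of the logarithm of the levels. The first estimate combines a Frobenius congruence with a determinant, ideas that go back to Dobrowolski \cite{Dob79} and Cantor--Straus \cite{CS82}. The second is an elementary case of Bombieri's method of global relations among $G$-functions \cite{Bom81}.

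Section~\ref{sec:main} contains the main results and some new counterexamples. The two estimates are proved in Sections~\ref{sec:squares} and~\ref{sec:heights}. In Section~\ref{sec:final} we give a numerical bound for rational weights and describe what we leave open.

\section{Main results}\label{sec:main}

For a finite set $S\subset\Theta$ put $b_S=\prod_{\theta\in S}c_\theta$. If $S\subseteq\Theta_k$, then $a_S=(-1)^{|\Theta_k\setminus S|}b_S^2/b_{\Theta_k}$. This gives the weighted form of \cite[Lemma 3]{GT26}.

\begin{lemma}\label{lem:criterion}
Let $S$ run over the subsets of $\Theta_k$. If $k$ is odd, $\rho_k(t)$ is twice the number of distinct values of $b_S$. If $k$ is even, $\rho_k(t)$ is the number of distinct pairs $(b_S,\ |S|\bmod2)$.
\end{lemma}

Call $t>0$ \emph{exceptional} if $Q_k(x;t)$ has a repeated root for some $k$. We write $h$ for the absolute logarithmic Weil height.

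\begin{theorem}\label{thm:main}
There is an effectively computable absolute constant $C\ge2$ with the following properties.
\begin{itemize}
\item[(i)] Every exceptional weight $t$ is algebraic, and $h(t)\le C\log^2(2d)$, where $d=[\Q(t):\Q]$. The exceptional weights of degree at most $d$ form a finite, effectively computable set.
\item[(ii)] Let $t$ have degree $d$, and let $N_d=\lcm(1,2,\dots,\lfloor Cd^7\rfloor)$. The ratio $\rho_k(t)/2^{\lfloor(k+1)/2\rfloor}$ depends only on $t$ and $\gcd(k+1,N_d)$. The widths $k$ for which $Q_k(x;t)$ has a repeated root form a finite, possibly empty, union of progressions $k\equiv-1\pmod m$ with $m\mid N_d$.
\end{itemize}
In particular, for all but finitely many rational $t>0$ we have $\rho_k(t)=2^{\lfloor(k+1)/2\rfloor}$ for every $k\ge1$.
\end{theorem}

A \emph{relation} at $t$ is a nonzero, finitely supported family of integers $e=(e_\theta)_{\theta\in\Theta}$ with $\prod c_\theta^{e_\theta}=1$. Theorem~\ref{thm:main} will follow from part (i) of the next result. Part (ii) removes the restriction on the exponents.

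\begin{theorem}\label{thm:relations}
If there is a relation $e$ at $t$, then $t$ is algebraic, say of degree $d$. Moreover, there are absolute constants $C,C'$, with $C$ effectively computable, such that:
\begin{itemize}
\item[(i)] if all $e_\theta\in\{0,\pm1\}$, then $h(t)\le C\log^2(2d)$, and every angle in the support of $e$ has level at most $Cd^7$;
\item[(ii)] in general $h(t)\le C'd^7$, and every angle in the support of $e$ has level at most $C'd^{19}$.
\end{itemize}
Hence, for all but finitely many $t>0$ of degree at most $d$, the numbers $c_\theta$ $(\theta\in\Theta)$ are multiplicatively independent.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:relations}]
By Lemma~\ref{lem:criterion}, a repeated root gives a relation with entries in $\{0,\pm1\}$. This proves the height bound, and Northcott's theorem gives finiteness.

Let $\Theta^*$ be the set of angles of level at most $Cd^7$. Then $b_S=b_T$ if and only if $S$ and $T$ agree outside $\Theta^*$ and $b_{S\cap\Theta^*}=b_{T\cap\Theta^*}$. By Lemma~\ref{lem:criterion}, the ratio in (ii) depends only on $t$, on $\Theta_k\cap\Theta^*$ and on the parity of $k$. The last two are determined by $m=\gcd(k+1,N_d)$. In particular, if $Q_k$ has a repeated root, then $m\ge3$ and $Q_{m-1}$ has one too.

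Conversely, suppose that $Q_{m-1}$ has a repeated root and $m\mid k+1$. Then $\Theta_{m-1}\subseteq\Theta_k$, and $k$ can be even only if $m-1$ is even. So $Q_k$ has a repeated root by Lemma~\ref{lem:criterion}. This proves (ii). It also shows that the set in (i) can be found by testing finitely many pairs $(t,k)$.
\end{proof}

The weight $t=1$ is not the only exceptional one, and the bound on the degree in Theorem~\ref{thm:main} is necessary.

\begin{theorem}\label{thm:examples}
\leavevmode
\begin{itemize}
\item[(i)] $Q_k(x;\sqrt5)$ has a repeated root whenever $12\mid k+1$, and $Q_k(x;1/\sqrt2)$ has one whenever $24\mid k+1$.
\item[(ii)] Let $I\subset(0,\infty)$ be a nonempty open interval. For every sufficiently large $k$, even or odd, there is a weight $t\in I$ for which $Q_k(x;t)$ has a repeated root.
\end{itemize}
\end{theorem}

\begin{proof}
(i) We have $\log c_\theta=\arcsinh(t\cos\theta)$. Let $0<\alpha<\pi/4$ and $u=\sin\alpha\cos\alpha$. By the addition formula for $\cosh$, the identity $c_\alpha=c_{\pi/3}\,c_{\pi/2-\alpha}$ is equivalent to
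\[
\sqrt{1+t^2+t^4u^2}-t^2u=\sqrt{1+t^2/4}.
\]
For $\alpha=\pi/12$ and $t^2=5$ this reads $11/4-5/4=3/2$. For $\alpha=\pi/8$ and $t^2=1/2$ it reads $7/\sqrt{32}-1/\sqrt{32}=\sqrt{9/8}$. Now apply Lemma~\ref{lem:criterion}.

(ii) Fix $t_0\in I$. Choose $1>X_1>X_2>X_3>X_4>0$ so that, with $\phi_i=\arcsinh(tX_i)$, the function $\Phi(t)=\phi_1+\phi_4-\phi_2-\phi_3$ vanishes at $t_0$. Since $\tanh$ is strictly concave on $(0,\infty)$,
\[
t_0\Phi'(t_0)=\tanh\phi_1+\tanh\phi_4-\tanh\phi_2-\tanh\phi_3<0 .
\]
So $\Phi$ takes both signs on $I$. For large $k$ this remains true when the $X_i$ are replaced by nearby numbers $\cos\theta_i$ with distinct $\theta_i\in\Theta_k$. Hence $c_{\theta_1}c_{\theta_4}=c_{\theta_2}c_{\theta_3}$ for some $t\in I$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\section{Square values at roots of unity}\label{sec:squares}

For a field $K\subset\mathbb C$, let $\Kc$ be the field obtained by adjoining all roots of unity. Given $t$, put $K=\Q(t)$, and say that $\theta,\theta'\in\Theta$ are in the same \emph{class} if $y_\theta y_{\theta'}\in\Kc$. This is an equivalence relation.

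\begin{lemma}\label{lem:split}
Let $e$ be a relation at $t$. Then $\prod_{\theta\in\cC}c_\theta^{e_\theta}=1$ for every class $\cC$. Every class that meets the support of $e$ has at least two elements, and $t$ is algebraic.
\end{lemma}

\begin{proof}
Consider the extension of $\Kc$ generated by the $y_\theta$ with $e_\theta\ne0$. Its Galois group acts by $\gamma y_\theta=\chi_\theta(\gamma)y_\theta$, where the characters $\chi_\theta$ take values $\pm1$. Two angles have the same character exactly when they are in the same class. Since $|\gamma c_\theta|=c_\theta^{\chi_\theta(\gamma)}$, we have $\sum_\theta e_\theta\chi_\theta(\gamma)\log c_\theta=0$ for every $\gamma$. The first assertion follows from the linear independence of characters, and the second from $c_\theta>1$.

If $t$ is transcendental and $\theta\ne\theta'$, then $(1+t^2\cos^2\theta)(1+t^2\cos^2\theta')$ is not a square in $\Qbar(t)$. All classes are then singletons, so there is no relation.
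\end{proof}

For a place $v$ of a number field $E$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value, and put $\delta_v=[E_v:\Q_v]/[E:\Q]$. For a nonzero polynomial or Laurent polynomial $G$ over $E$, let $\|G\|_v$ be the maximum of the absolute values of its coefficients if $v$ is finite, and their sum if $v$ is infinite. The height $h(G)=\sum_v\delta_v\log\|G\|_v$ is nonnegative, and it is unchanged by scaling and by Galois conjugation.

The important feature of the next lemma is that the bound is linear in the \emph{logarithmic} height.

\begin{lemma}\label{lem:count}
Let $K$ be a number field of degree $d$, let $p$ be an odd prime, and let $\omega$ be a root of unity of order prime to $p$. Let $G\in K(\omega)[z]$ have degree $g\ge1$ and $g$ distinct nonzero roots. Suppose that $z_1,\dots,z_D$ are distinct roots of unity of order prime to $p$, and that every $G(z_i)$ is a square in $\Kc$. Then
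\[
D\le 8d^2pg\,\bigl(p\,h(G)+\log D+1\bigr).
\]
\end{lemma}

\begin{proof}
Put $M=\lfloor D/(4pg)-1/2\rfloor$ and $L=2Mpg$, so that
\begin{equation}\label{eq:ML}
2L+2pg\le D<(4M+6)pg .
\end{equation}
We may assume that $M\ge1$.

Fix an extension $|\cdot|$ of the $p$-adic absolute value to $\Qbar$, with valuation ring $\mathcal O$ and maximal ideal $\mathfrak m$. Choose $\sigma\in\Gal(\Qbar/\Q)$ preserving $|\cdot|$ such that $\sigma a\equiv a^p\pmod{\mathfrak m}$ for all $a\in\mathcal O$. It raises every root of unity of order prime to $p$ to the $p$th power. Let $E$ be the compositum of $K$ and $\sigma K$, so that $[E:\Q]\le d^2$. Let $\lambda$ be the place of $E$ given by $|\cdot|$, and let $\varpi<1$ generate $|E^\times|$. Adjoining roots of unity of order prime to $p$ to $E$ does not enlarge this value group.

\smallskip
\emph{A nonzero determinant.} Choose $\alpha_i\in\Kc$ with $\alpha_i^2=G(z_i)$, and put
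\[
w_i=\alpha_i^{\,p}\,\sigma(\alpha_i),\qquad W(z)=G(z)^p\,G^\sigma(z^p).
\]
Then $w_i^2=W(z_i)$ and $\deg W=2pg$. The factor $G^\sigma(z^p)$ has $pg$ simple roots, while $G$ has only $g$ roots. So $W$ is not a square in $\Qbar(z)$.

The $D\times2L$ matrix with rows
\[
(1,z_i,\dots,z_i^{L-1},\ w_i,w_iz_i,\dots,w_iz_i^{L-1})
\]
has rank $2L$. Indeed, a vector in its kernel is a pair of polynomials $P_1,P_2$ of degree less than $L$ with $P_1(z_i)+w_iP_2(z_i)=0$ for all $i$. Then $P_1^2-WP_2^2$ has $D$ roots, and degree less than $D$ by \eqref{eq:ML}. It therefore vanishes, which forces $P_1=P_2=0$. Let $\Delta$ be a nonzero $2L\times2L$ minor.

Work in a Galois number field containing all these numbers, and put $T_v=(\|G\|_v^p\,\|G^\sigma\|_v)^{L/2}$. By the ultrametric inequality and Hadamard's inequality,
\begin{equation}\label{eq:trivial}
|\Delta|_v\le T_v\quad(v\text{ finite}),\qquad |\Delta|_v\le(2L)^LT_v\quad(v\text{ infinite}).
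\end{equation}

\emph{The places above $\lambda$.} We claim that
\begin{equation}\label{eq:gain}
|\Delta|_v\le\varpi^{ML/2}\,T_v\qquad(v\mid\lambda).
\end{equation}
First take $|\cdot|_v=|\cdot|$. Let $\kappa$ be a coefficient of $G$ of largest absolute value, fix $\sqrt\kappa$, and put
\[
G_0=G/\kappa,\quad U=G_0^p,\quad W_0=U\cdot G_0^\sigma(z^p),\quad
\hat\alpha_i=\alpha_i/\sqrt\kappa,\quad \hat w_i=\hat\alpha_i^{\,p}\,\sigma(\hat\alpha_i).
\]
Then $\hat\alpha_i\in\mathcal O$ and $\hat w_i^2=W_0(z_i)$. Also $w_i=c\,\hat w_i$, where $c$ is independent of $i$ and $|c|^L=T_v$. We have $\hat w_i\equiv\hat\alpha_i^{2p}=U(z_i)\pmod{\mathfrak m}$, and in fact
\begin{equation}\label{eq:close}
|\hat w_i-U(z_i)|\le\varpi .
\end{equation}
To see this, suppose first that $|\hat\alpha_i|=1$. Then $|\hat w_i+U(z_i)|=1$ because $p$ is odd, and $\hat w_i^2-U(z_i)^2$ lies in $\mathfrak m\cap E(\omega,z_i)$. This gives \eqref{eq:close}. If $|\hat\alpha_i|<1$, then $|\hat\alpha_i|^2=|G_0(z_i)|\le\varpi$, and both terms in \eqref{eq:close} have absolute value at most $\varpi$.

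Write
\[
(Y-U)^M\equiv U_1+U_2Y\pmod{Y^2-W_0},
\]
where $U_1,U_2\in\mathcal O[z]$ have degree at most $Mpg=L/2$. Since $W_0\equiv U^2\pmod{\mathfrak m}$, we may substitute $Y=-U$ modulo $\mathfrak m$. This gives $U_1-U_2U\equiv(-2U)^M\not\equiv0$, so the pair $(U_1,U_2)$ is nonzero modulo $\mathfrak m$. The pairs $(z^lU_1,z^lU_2)$ with $0\le l<L/2$ are therefore independent modulo $\mathfrak m$. They extend to an $\mathcal O$-basis of the module of pairs of polynomials of degree less than $L$.

Divide the last $L$ columns of the minor by $c$, and pass to this basis by column operations in $\mathrm{GL}_{2L}(\mathcal O)$. All entries then lie in $\mathcal O$, and $L/2$ of the columns have entries $z_i^l(\hat w_i-U(z_i))^M$. By \eqref{eq:close}, this proves \eqref{eq:gain} for $|\cdot|$.

Every place above $\lambda$ is given by $|a|_v=|\tau a|$ for some $\tau\in\Gal(\Qbar/E)$. The maps $\tau\sigma$ and $\sigma\tau$ agree on $K$, since $\tau$ fixes $K$ and $\sigma K$. They also agree on roots of unity, and hence on $\Kc$. Consequently
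\[
\tau w_i=(\tau\alpha_i)^p\,\sigma(\tau\alpha_i),\qquad \tau(G^\sigma)=(G^\tau)^\sigma .
\]
So $\tau\Delta$ is the corresponding minor for the data $G^\tau,\tau z_i,\tau\alpha_i$. The preceding argument applies to these data and proves \eqref{eq:gain} in general.

\smallskip
\emph{The product formula.} We have $\sum_{v\mid\lambda}\delta_v\log\varpi\le-(\log p)/d^2$. Hence \eqref{eq:trivial} and \eqref{eq:gain} give
\[
0\le L\log(2L)+\frac L2(p+1)h(G)-\frac{ML}{2}\cdot\frac{\log p}{d^2}.
\]
Thus $M\le d^2\bigl((p+1)h(G)+2\log D\bigr)$, and the lemma follows from \eqref{eq:ML}.
\end{proof}

From now on $\eps$ denotes an arbitrarily small positive number, which may change from line to line. Implied constants depend at most on $\eps$. Note that there are fewer than $N^2$ angles of level at most $N$.

\begin{lemma}\label{lem:class}
Let $t$ be algebraic of degree $d$, and put $H=h(t)+2$. Let $\cC$ be a class with at least two elements. Then $\cC$ is finite. If $N$ is the largest level in $\cC$, then
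\[
N\ll(d^3H)^{2+\eps},\qquad |\cC|\ll d^2HN^\eps,
\]
with effective constants.
\end{lemma}

\begin{proof}
Put $f(z)=4+t^2(z+2+z^{-1})$, so that $f(\zeta_\theta)=4y_\theta^2$. The roots of $f$ are $-\mu$ and $-\mu^{-1}$ for a real number $\mu>1$. We have $h(f)\le2h(t)+\log8$.

Take two distinct angles in $\cC$, with roots of unity $\zeta_1,\zeta_2$. Then $\zeta_1\ne\zeta_2^{\pm1}$. Let $n$ be the least common multiple of the two levels. The lattice $\{(i,j)\in\Z^2:\zeta_1^i\zeta_2^j=1\}$ has index $n$. By Minkowski's theorem it contains a nonzero vector $m(i_1,i_2)$ with $m\ge1$, $\gcd(i_1,i_2)=1$ and $|i_1|,|i_2|\le\sqrt n/m$. Choose integers with $i_1j_1+i_2j_2=1$, and put $\omega=\zeta_1^{i_1}\zeta_2^{i_2}$ and $\zeta=\zeta_1^{j_2}\zeta_2^{-j_1}$. Then
\[
\omega^m=1,\qquad \zeta_1=\omega^{j_1}\zeta^{i_2},\qquad \zeta_2=\omega^{j_2}\zeta^{-i_1}.
\]
The polynomial
\[
G(z)=z^{|i_1|+|i_2|}\,f(\omega^{j_1}z^{i_2})\,f(\omega^{j_2}z^{-i_1})
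\]
has degree $g=2(|i_1|+|i_2|)\le4\sqrt n/m$. It satisfies $G(0)\ne0$ and $h(G)\le4h(t)+\log64$.

The roots of $G$ are simple. Indeed, each of the two factors involving $f$ has simple roots or is a nonzero constant. A common root $z$ would force $|i_1|=|i_2|=1$, by comparison of absolute values. Moreover, $x_1=\omega^{j_1}z^{i_2}$ and $x_2=\omega^{j_2}z^{-i_1}$ would be negative real numbers with $x_1^{i_1}x_2^{i_2}=\omega$. This gives $\omega=1$ and so $\zeta_1=\zeta_2^{\pm1}$, a contradiction.

The value $G(\zeta)$ is a square in $\Kc$, and the same holds at every conjugate of $\zeta$ over $K(\omega)$. The number of these conjugates lies between $\varphi(n)/(dm)$ and $n$. If $p$ is the least odd prime not dividing $n$, Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:explicit}
\frac{\varphi(n)}{\sqrt n}\le32\,d^3p\,\bigl(p(4h(t)+\log64)+\log n+1\bigr).
\end{equation}
Since $p\ll\log n$ and $\varphi(n)\gg n^{1-\eps}$, we get $n\ll(d^3H)^{2+\eps}$. This proves finiteness and the first bound.

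Each level in $\cC$ has at most $\log_2N$ prime factors. So among the first $\lceil2\log_2N\rceil$ odd primes there is one, $p\ll\log^2N$, that is prime to the levels of at least half of the angles in $\cC$. Let $\theta_0$ be one of these angles. Apply Lemma~\ref{lem:count} with $\omega=\zeta_{\theta_0}$ and $G(z)=f(\omega)\,zf(z)$ to the roots of unity $\zeta_\theta$ of all these angles. As $h(G)=h(f)$ and $|\cC|<N^2$, the second bound follows.
\end{proof}

\section{Heights of exceptional weights}\label{sec:heights}

\begin{lemma}\label{lem:height}
Let $t$ be algebraic of degree $d$. Let $e$ be a relation at $t$ whose support has $r$ elements, and put $X=\sum|e_\theta|$. Then
\[
h(t)\le3\log X+2\log^2(22rd^2).
\]
\end{lemma}

\begin{proof}
Number the angles in the support from $1$ to $r$. Put $s=t/4$, $\xi_j=\exp(i\theta_j)$ and $u_j=\xi_j+\xi_j^{-1}$. Then $y_j^2=1+4s^2u_j^2$ and $c_j=y_j+2su_j$. Define
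\[
\beta_m=\sum_je_jy_ju_j^{2m+1},\qquad B_m=\sum_je_jy_j\bigl(\xi_j^{2m+1}+\xi_j^{-2m-1}\bigr),
\]
so that $\beta_m=\sum_{i=0}^m\binom{2m+1}{i}B_{m-i}$. The $u_j^2$ are distinct and nonzero, so by Vandermonde's determinant some $\beta_m$ with $m<r$ is nonzero. Let $\beta=\beta_a$ be the first one. Then $B_m=0$ for $m<a$, and $B_a=\beta$.

We show that $|\beta|_v$ is at most about $|s|_v^2$ where $s$ is small, and at most about $|s|_v$ where $s$ is large. The product formula will then bound $h(s)$.

We use the power series identity
\[
\log\bigl(z+\sqrt{1+z^2}\bigr)=\sqrt{1+z^2}\,\sum_{m\ge0}\gamma_mz^{2m+1},\qquad \gamma_m=\prod_{i=1}^m\frac{-2i}{2i+1}.
\]
Suppose that $v$ is finite with $|s|_v<1$, or infinite with $|s|_v\le1/(10X)$. The binomial series for $\sqrt{1+4s^2u_j^2}$ has integer coefficients as a series in $su_j$. It converges at $v$, and its sum is $\nu_jy_j$ for a sign $\nu_j$. Therefore
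\[
\log(\nu_jc_j)=y_j\sum_{m\ge0}\gamma_m(2su_j)^{2m+1}.
\]
The sum $\sum_je_j\log(\nu_jc_j)$ is a $v$-adic logarithm of $\pm1$. It vanishes if $v$ is finite. It also vanishes if $v$ is infinite, because its absolute value is then less than $1$. Hence at these places
\begin{equation}\label{eq:global}
\beta=-\sum_{m\ge1}\lambda_ms^{2m}\beta_{a+m},\qquad
\lambda_m=(-4)^m\prod_{i=1}^m\frac{2a+2i}{2a+2i+1}.
\end{equation}

\emph{Infinite places.} We always have $|\beta|_v=|B_a|_v\le9X\max(1,|s|_v)$. If $|s|_v\le1/(10X)$, then $|B_m|_v\le3X$ for all $m$, and so for $m\ge1$
\[
|\beta_{a+m}|_v\le3X\sum_{i=0}^m\binom{2a+2m+1}{i}\le3X(9r)^m .
\]
Here we used $\sum_{i\le m}\binom ni\le(3n/m)^m$ with $n=2a+2m+1\le3rm$. Now \eqref{eq:global} gives
\[
|\beta|_v\le3X\sum_{m\ge1}(36r|s|_v^2)^m\le170X^2|s|_v^2 .
\]
Combining the two estimates, at every infinite place we have
\begin{equation}\label{eq:inf}
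|\beta|_v\le900X^3\max(1,|s|_v)\min(1,|s|_v)^2 .
\end{equation}

\emph{Finite places.} Put $m_0=8rd^2$, and for a prime $p$ let
\[
R_p=\prod_{i=1}^{m_0}|2a+2i+1|_p^{-1/i}\ge1 .
\]
We claim that for $v\mid p$
\begin{equation}\label{eq:fin}
|\beta|_v\le R_p\max(1,|s|_v)\min(1,|s|_v)^2 .
\end{equation}
All $\beta_m$ satisfy $|\beta_m|_v\le\max(1,|s|_v)$. This proves the claim unless $R_p|s|_v^2<1$, which we now assume. It suffices to bound each $|\lambda_ms^{2m}|_v$ in \eqref{eq:global} by $R_p|s|_v^2$.

For $m\le m_0$ we have $|\lambda_m|_p\le R_p^m$, which is enough. For $m>m_0$ we use the bound $|\lambda_m|_p\le2a+2m+1$. It is clear for $p=2$. For odd $p$ it holds because each power of $p$ divides at most one more of the $m$ denominators in $\lambda_m$ than of the $m$ numerators. Since $s$ has degree $d$ and $|s|_v<1$, we have $|s|_v\le2^{-1/d}$. With $Y=(m-1)/d\ge8rd$ we get
\[
|s|_v^{-2(m-1)}\ge4^Y\ge Y^2\ge2dY+2r+2\ge2a+2m+1 .
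\]
Thus $|\lambda_ms^{2m}|_v\le|s|_v^2$, and \eqref{eq:fin} is proved.

\smallskip
Finally,
\[
\sum_p\log R_p=\sum_{i=1}^{m_0}\frac{\log(2a+2i+1)}{i}\le(1+\log m_0)\log(18rd^2)\le\log^2(22rd^2).
\]
The product formula for $\beta\ne0$, with \eqref{eq:inf} and \eqref{eq:fin}, gives
\[
0\le\log(900X^3)+\log^2(22rd^2)+h(s)-2h(s).
\]
Since $h(t)\le h(s)+\log4$ and $\log3600<\log^222$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relations}(i)]
By Lemma~\ref{lem:split}, $t$ is algebraic. Let $N$ be the largest level in the support of $e$, and let $H=h(t)+2$. Here $X=r<N^2$, so Lemma~\ref{lem:height} gives $H\ll\log^2(Nd)$. Lemmas~\ref{lem:split} and~\ref{lem:class} give $N\ll(d^3H)^{2+\eps}$. Together these imply $N\ll d^7$, and then $H\ll\log^2(2d)$. All constants are effective.
\end{proof}

For part (ii) we need a relation whose exponents are not too large. We find one by a pigeonhole argument of the kind used by Loxton and van der Poorten \cite{LvdP83}, after using the Galois action to reduce the dimension. We need the following consequence of a theorem of Amoroso and Zannier \cite{AZ00}. There is an absolute constant $c_0>0$ such that
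\begin{equation}\label{eq:AZ}
h(\alpha)\ge c_0\,[\Q^{\mathrm{cyc}}(\alpha):\Q^{\mathrm{cyc}}]^{-2}
\end{equation}
for every nonzero algebraic number $\alpha$ that is not a root of unity.

\begin{proof}[Proof of Theorem~\ref{thm:relations}(ii)]
By Lemma~\ref{lem:split} there is a relation supported on a single class $\cC$. Let $r=|\cC|$, let $N$ be the largest level in $\cC$, and let $H=h(t)+2$.

The group $\Gamma=\Gal(\Qbar/K)$ acts on $\Theta$ by $\gamma(\cos^2\theta)=\cos^2(\gamma\theta)$, and it permutes the classes. We have $c_\theta^{\pm2}=1+2t^2\cos^2\theta\pm2ty_\theta\cos\theta$, so $\Gamma$ permutes these distinct numbers, with $\gamma(c_\theta^2)=c_{\gamma\theta}^{\pm2}$. The stabilizer $\Gamma_\cC$ of $\cC$ therefore acts on $\Z^\cC$ by signed permutations and preserves the relations.

An element that fixes $\Kc$ acts on $\Z^\cC$ as a scalar $\pm1$. This applies to all commutators, so all squares are central in the image of $\Gamma_\cC$. Let $\cA$ be the abelian group generated by these squares, and let $m$ be its number of orbits on $\cC$.

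\smallskip
\emph{The number of orbits.} Fix $\theta_0\in\cC$, of level $n_0$. The group $\Gamma_\cC$ contains $\Gal(\Qbar/K(\zeta_{\theta_0}))$. So if a level $n$ occurs in $\cC$ and $n^*=n/\gcd(n,n_0)$, then $\cC$ contains at least $\varphi(n^*)/(2d)$ angles of level $n$. Hence $O(d\sqrt r\,N^\eps)$ levels have $n^*>\sqrt r$. The number of levels with $n^*\le\sqrt r$ is at most $\sqrt r$ times the number of divisors of $n_0$.

The angles of level $n$ form at most $d$ orbits under $\Gamma$, so those in $\cC$ form at most $d$ orbits under $\Gamma_\cC$. Let $J$ be the image of $\Gamma_\cC$ in $(\Z/n\Z)^\times$. Each of these orbits splits into at most $[J:J^2]\ll n^\eps$ orbits under $\cA$. Using Lemma~\ref{lem:class}, we conclude that
\begin{equation}\label{eq:orbits}
m\ll d^2\sqrt r\,N^\eps\ll d^3H^{1/2}(dH)^\eps .
\end{equation}

\emph{A small relation.} Let $R\subseteq\Q^\cC$ be the span of the relations supported on $\cC$. Choose a character $\chi$ of $\cA$ that occurs in $R\otimes\mathbb C$, and put $q=[\Q(\chi):\Q]\le r$. Let $V$ be the corresponding rational isotypic component of $\Q^\cC$. Each orbit $O$ spans a cyclic $\Q[\cA]$-module, which contributes dimension $0$ or $q$ to $V$. Hence $\dim V=m'q$ with $m'\le m$, and $\dim(R\cap V)\ge q$.

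On the span of $O$, the group $\cA$ acts through a quotient $\cA_O$ of order at most $2r$. If this span contributes to $V$, its contribution is spanned by the images of the coordinate vectors under $\sum_{a\in\cA_O}\operatorname{Tr}_{\Q(\chi)/\Q}(\chi(a))\,a^{-1}$. So $V$ has a basis of integer vectors of $\ell^1$-norm at most $2r^2$.

Let $g_1,\dots,g_{m'q}$ be the corresponding products of powers of the $c_\theta$. From $c_\theta^2-2tc_\theta\cos\theta-1=0$ we get $h(c_\theta)\le h(t)+\log3$, so $h(g_i)\le2r^2H$. The $g_i$ are positive real numbers and generate a torsion-free group $\mathcal G$ of rank at most $(m'-1)q$. This group lies in $\Kc(y_{\theta_0})$. By \eqref{eq:AZ}, its nontrivial elements have height at least $\eta=\min(1,c_0)/(2d)^2$.

The height $h(g)=\frac12\sum_v\delta_v\bigl|\log|g|_v\bigr|$ is a norm on the logarithmic embedding of $\mathcal G$. By a volume comparison, at most $(1+2Z/\eta)^{(m'-1)q}$ elements of $\mathcal G$ have height at most $Z$. Put $Y=5r^3H/\eta$ and $B=\lceil Y^{m'-1}\rceil$. The $(B+1)^{m'q}$ products $\prod g_i^{b_i}$ with $0\le b_i\le B$ have height at most $2r^3HB$. They therefore take at most $(YB)^{(m'-1)q}\le B^{m'q}$ values, and two of them coincide. This gives a relation supported on $\cC$ with $X\le2r^3B$. By Lemma~\ref{lem:class}, $\log X\ll m\log(dH)$.

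\smallskip
Lemma~\ref{lem:height} and \eqref{eq:orbits} now give $H\ll d^3H^{1/2}(dH)^\eps$, so $H\ll d^{6+\eps}$. By Lemmas~\ref{lem:split} and~\ref{lem:class}, every level in every relation at $t$ is $\ll(d^3H)^{2+\eps}\ll d^{19}$. The last assertion of the theorem follows from Northcott's theorem.
\end{proof}

\section{Further discussion}\label{sec:final}

For rational weights the bounds are easily made numerical. Let $t$ be rational and exceptional, and take a relation with entries in $\{0,\pm1\}$. Pair an angle of the largest level in its support with another angle of its class. Let $n$ be the least common multiple of the two levels, and put $L=\log n$.

Suppose that $L\ge70$. Lemma~\ref{lem:height} gives $h(t)\le6L+2(2L+3.1)^2\le8.5L^2$. We also have $\varphi(n)\ge n/(2L)$. The prime $p$ in \eqref{eq:explicit} is at most $2L$, by the bound $\vartheta(x)>x(1-1/\log x)$ for $x\ge41$ on Chebyshev's function \cite{RS62}. Then \eqref{eq:explicit} yields $\exp(L/2)\le8960L^5$, which is false for $L\ge70$.

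Therefore $L<70$ and $h(t)<41400$. So \emph{if a rational weight $t$ in lowest terms has numerator or denominator at least $10^{18000}$, then $Q_k(x;t)$ has simple roots for every $k$.}

\begin{remark}
The bound $Cd^7$ for the levels cannot be replaced by $o(d)$. For positive numbers with $X_1>X_2+X_3$, the equation $\arcsinh(tX_1)=\arcsinh(tX_2)+\arcsinh(tX_3)$ has a solution $t>0$, by the intermediate value theorem. Squaring twice gives
\[
4t^2X_1^2X_2^2X_3^2=(X_1^2-X_2^2-X_3^2)^2-4X_2^2X_3^2 .
\]
For large $n$, take $X_1=\cos(\pi/n)$, and let $X_2,X_3$ be the two smallest cosines of angles in $\Theta_{n-1}$. Then $t$ has degree at most $\varphi(n)$ and admits a three-term relation involving level $n$.
\end{remark}

At $t=1$, our results show that there are only finitely many minimal identities and finitely many progressions of counterexamples. They do not show that these are exactly the ones listed in \cite{GT26}. In the same way, they reduce the following question to a finite computation, but to one that is far out of reach.

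\begin{question}
Is $t=1$ the only rational exceptional weight?
\end{question}

Theorem~\ref{thm:examples} shows that the answer would be negative if only $t^2$ were required to be rational.

\end{document}
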